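\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Abundance by substitution]{Abundance by Substitution: A Short Proof of an Asymmetric Removal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gir\~ao, Hurley, Illingworth, and Michel: if a graph $F$ has no homomorphism to a graph $G$, then some $F$-abundant graph has none either. In particular, a $K_t$-abundant graph can have chromatic number $t$. The proof consists of one use of H\"older's inequality, one use of Jensen's inequality, and an induction on lists of colours. The host graph is never partitioned or cleaned.
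\end{abstract}

\maketitle

\section{Introduction}

Removal lemmas turn a global property of a graph into a count of small subgraphs. The first of them, due to Ruzsa and Szemer\'edi~\cite{RS}, reads:
\begin{quote}
For each $\eps>0$ there is $\delta>0$ such that $\eps n^2$ edge-disjoint triangles on $n$ vertices force $\delta n^3$ triangles in total.
\end{quote}
Here $\delta$ cannot be taken polynomial in $\eps$, and Alon~\cite{Alon} showed that the same failure occurs for every non-bipartite graph in place of the triangle. Polynomial bounds can return, however, if we count a different graph from the one being removed. Gir\~ao, Hurley, Illingworth, and Michel~\cite{GHIM} proved that this is possible without lowering the chromatic number.

In this note we reprove their theorem in three steps.
\begin{itemize}
\item A single edge satisfies a certain counting inequality.
\item That inequality is preserved when a graph is substituted for a vertex.
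\item Substitution, starting from vertices and edges, produces the required graph.
\end{itemize}
We state the theorem and compare the two proofs below, and carry out the three steps in Section~\ref{sec:proof}.

\subsection*{Notation}
Graphs are finite and simple, and have at least one vertex. A graph $H$ has $\abs{H}$ vertices and $e(H)$ edges. We write $H\to G$ if there is a homomorphism from $H$ to $G$, and $H\nrightarrow G$ otherwise.

\subsection{Asymmetric removal}

Call an $n$-vertex graph \emph{$\eps$-far from $F$-free} if destroying all its copies of $F$ takes at least $\eps n^2$ edge deletions. A graph $H$ is \emph{$F$-abundant} if there are constants $c,k>0$ such that, for each $\eps>0$ and all large enough $n$, every such graph has at least $c\eps^kn^{\abs{H}}$ copies of $H$.

This notion comes from Gishboliner, Shapira, and Wigderson~\cite{GSW}. They proved that $C_5$ is $K_3$-abundant, and asked whether a $t$-chromatic graph can be $K_t$-abundant when $t\ge4$. The following theorem settles their question.

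\begin{theorem}[{\cite[Thm.~1.1]{GHIM}}]\label{thm:main}
Whenever two graphs $F$ and $G$ satisfy $F\nrightarrow G$, some $F$-abundant graph $H$ satisfies $H\nrightarrow G$.
\end{theorem}

The graph $H$ comes with a homomorphism to $F$, so the choice $F=K_t$ and $G=K_{t-1}$ gives $\chi(H)=t$.

\subsection{Earlier work}

The only previous proof of Theorem~\ref{thm:main} that we know is the original one. It first passes, by a random partition and repeated deletions, to a host graph that is `uniformly far' from $F$-free. It then shows that two operations preserve abundance, namely adding a vertex and glueing along an edge, and each of these arguments repeats the cleaning inside a subgraph. The two operations are combined into a join. Finally the join is iterated, and a nested sequence of colour sets is shown to stabilise.

Our main simplification is to change what is counted. We fix a family of edge-disjoint copies of $F$ and assign to each vertex of $H$ a whole \emph{member of the family}, rather than a vertex of the host. The possible choices at one vertex of $H$ then form a subfamily, to which our counting inequality applies as it stands. This removes the cleaning, and a single operation replaces both of those in~\cite{GHIM}. The second simplification is to let an induction on lists build $H$, which removes the stabilisation argument.

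Several ingredients are borrowed. The use of $F$-coloured graphs, of complete joins between colour classes, and of the sets of vertices of $G$ appearing on each class all come from~\cite{GHIM}. Indeed, our graphs belong to the class of splittable graphs studied there, so it is the proof that is new. Lemma~\ref{lem:edge} is the classical lower bound for walks of length three~\cite{AWM}. Lemma~\ref{lem:sub} adapts the substitution argument of Alon, Pach, and Solymosi~\cite{APS} for the Erd\H{o}s--Hajnal property, a counting version of which was given by Fox, Nguyen, Scott, and Seymour~\cite[\S4]{FNSS}. The two-way branching in Lemma~\ref{lem:lists} follows the pattern of the usual proofs of Haj\'os's theorem and of the completeness of resolution. None of these results is assumed below.

\section{Constructing \texorpdfstring{$F$}{F}-abundant graphs}\label{sec:proof}

Fix $F$ and $G$ with $F\nrightarrow G$, so that $F$ has an edge. Isolated vertices of $F$ affect neither whether $F\to G$ nor whether a graph of order at least $\abs{F}$ contains $F$. We therefore assume that there are none.

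An \emph{$F$-coloured graph} is a graph $H$ equipped with a homomorphism to $F$. We always denote this homomorphism by $\sigma$, and call $\sigma(v)$ the \emph{colour} of $v$.

A \emph{packing} in an $n$-vertex graph $\Gamma$ is a set $\cC$ of injective homomorphisms $F\to\Gamma$, no two of which use a common edge of $\Gamma$. Its \emph{density} is $\mu(\cC)=\abs{\cC}/n^2$. Any subset of a packing is a packing. If two members of $\cC$ agree at a vertex of $F$, then they differ at each of its neighbours, and so
\begin{equation}\label{eq:degree}
\text{at most $n$ members of $\cC$ send a given vertex of $F$ to a given vertex of $\Gamma$.}
\end{equation}
In particular, $\abs{\cC}\le n^2$.

\begin{definition}[Rich]
A \emph{$\cC$-model} of an $F$-coloured graph $H$ is a tuple $(f_v)_{v\in V(H)}$ of members of $\cC$, not necessarily distinct, such that $v\mapsto f_v(\sigma(v))$ is a homomorphism from $H$ to $\Gamma$. Let $t(H,\cC)$ be the number of $\cC$-models of $H$ divided by $n^{2\abs{H}}$. For $k\ge1$, we say that $H$ is \emph{$k$-rich} if
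\[
t(H,\cC)\ge\mu(\cC)^k
\]
for every packing $\cC$ in every graph, and that $H$ is \emph{rich} if it is $k$-rich for some $k$.
\end{definition}

\subsection{Edges and substitution}

A single vertex of any colour is $1$-rich by definition. Next we consider an edge.

\begin{lemma}\label{lem:edge}
For each $ab\in E(F)$, the single edge with ends coloured $a$ and $b$ is $3$-rich.
\end{lemma}

\begin{proof}
Let $\cC$ be a packing in an $n$-vertex graph. For $h\in\cC$, let $\alpha(h)$ count the $f\in\cC$ with $f(a)=h(a)$, and let $\beta(h)$ count the $g\in\cC$ with $g(b)=h(b)$. Each such pair $(f,g)$ is a model of the edge, and it determines $h$ by edge-disjointness. So there are at least $\sum_h\alpha(h)\beta(h)$ models.

The sum $\sum_h1/\alpha(h)$ is the number of distinct values of $h(a)$, which is at most $n$, and likewise for $\beta$. By H\"older's inequality,
\[
\abs{\cC}^3\le\Bigl(\sum_h\alpha(h)\beta(h)\Bigr)\Bigl(\sum_h\frac1{\alpha(h)}\Bigr)\Bigl(\sum_h\frac1{\beta(h)}\Bigr)\le n^2\sum_h\alpha(h)\beta(h).
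\]
Thus the number of models is at least $\abs{\cC}^3/n^2=\mu(\cC)^3n^4$.
\end{proof}

Let $H$ and $Q$ be $F$-coloured graphs and let $v\in V(H)$. To \emph{substitute $Q$ for $v$}, take the disjoint union of $H-v$ and $Q$, and join each former neighbour of $v$ to every vertex of $Q$ of colour $\sigma(v)$. All vertices keep their colours, and the result is an $F$-coloured graph.

\begin{lemma}\label{lem:sub}
If $H$ is $k$-rich and $Q$ is $\ell$-rich, then the graph $H'$ obtained by substituting $Q$ for a vertex $v$ of $H$ is $k\ell$-rich.
\end{lemma}

\begin{proof}
Let $\cC$ be a packing in an $n$-vertex graph. There are at most $M=n^{2(\abs{H}-1)}$ tuples $x=(f_u)_{u\in V(H)\setminus\{v\}}$ of members of $\cC$. For each of them, let $\cC_x\subseteq\cC$ be the set of choices of $f_v$ that complete $x$ to a $\cC$-model of $H$.

The tuple $x$, together with any $\cC_x$-model $(g_w)_{w\in V(Q)}$ of $Q$, is a $\cC$-model of $H'$. Indeed, the edges of $Q$ are preserved by assumption, and those of $H-v$ are preserved because $\cC_x$ is non-empty. Any other edge $uw$ has $uv\in E(H)$ and $\sigma(w)=\sigma(v)$, and then $f_u(\sigma(u))$ is adjacent to $g_w(\sigma(w))$ because $g_w\in\cC_x$. Hence
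\[
t(H',\cC)\ge\frac1M\sum_xt(Q,\cC_x)\ge\frac1M\sum_x\mu(\cC_x)^\ell\ge\Bigl(\frac1M\sum_x\mu(\cC_x)\Bigr)^{\ell}=t(H,\cC)^\ell\ge\mu(\cC)^{k\ell}.
\]
The third inequality is Jensen's, with the sum padded by zeros to have $M$ terms.
\end{proof}

\begin{example}
Let $F$ be the triangle on $\{1,2,3\}$. In an edge coloured $2,3$, substitute an edge coloured $1,2$ for the first end and an edge coloured $3,1$ for the second. This gives a path coloured $1,2,3,1$. Substituting the path for the first end of an edge coloured $1,2$ gives a rich $C_5$.
\end{example}

\subsection{Rich graphs with no homomorphism to \texorpdfstring{$G$}{G}}

Suppose that each $a\in V(F)$ is given a list $L(a)\subseteq V(G)$. An \emph{$L$-homomorphism} of an $F$-coloured graph $H$ is a homomorphism $\varphi\colon H\to G$ with $\varphi(v)\in L(\sigma(v))$ for all $v\in V(H)$.

\begin{lemma}\label{lem:lists}
For every choice of lists $L$, some rich graph has no $L$-homomorphism.
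\end{lemma}

\begin{proof}
We use induction on $\sum_a\abs{L(a)}$. If some $L(a)$ is empty, take a single vertex of colour $a$. Otherwise choose $c_a\in L(a)$ for every $a$. As $F\nrightarrow G$, there is an edge $ab$ of $F$ with $c_ac_b\notin E(G)$.

Delete $c_a$ from $L(a)$, leaving the other lists unchanged, and let $H_a$ be the rich graph given by induction. Then every $L$-homomorphism of $H_a$ sends some vertex of colour $a$ to $c_a$. In the same way we obtain a rich graph $H_b$, every $L$-homomorphism of which sends some vertex of colour $b$ to $c_b$.

Take an edge with ends coloured $a$ and $b$. Substitute $H_a$ for the first end, and then $H_b$ for the second. The resulting graph is rich by Lemmas~\ref{lem:edge} and~\ref{lem:sub}. In it, every vertex of colour $a$ in $H_a$ is adjacent to every vertex of colour $b$ in $H_b$. An $L$-homomorphism would therefore send the ends of some edge to $c_a$ and $c_b$, which is impossible.
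\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lists}, with every list equal to $V(G)$, gives a graph $H$ with $H\nrightarrow G$ that is $k$-rich for some $k$. We check that $H$ is $F$-abundant.

Let $\Gamma$ be an $n$-vertex graph that is $\eps$-far from $F$-free, and let $\cC$ be a maximal packing in $\Gamma$. Deleting the edges used by $\cC$ destroys every copy of $F$, so $\mu(\cC)\ge\eps/e(F)$. Thus $H$ has at least $\delta n^{2\abs{H}}$ $\cC$-models, where $\delta=(\eps/e(F))^k$. By~\eqref{eq:degree}, each homomorphism $H\to\Gamma$ arises from at most $n^{\abs{H}}$ models, so there are at least $\delta n^{\abs{H}}$ homomorphisms. At most $\binom{\abs{H}}2n^{\abs{H}-1}$ of them are not injective. Once $n\ge\abs{H}^2/\delta$, the graph $\Gamma$ therefore contains at least $\delta n^{\abs{H}}/(2\,\abs{H}!)$ copies of $H$.
\end{proof}

\begin{remark}
Each step of the induction adds the orders of $H_a$ and $H_b$, and takes three times the product of their exponents. So we obtain $\abs{H}\le2^{\abs{F}\abs{G}}$ and $k=3^{\abs{H}-1}$.
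\end{remark}

\section{Open questions}

Sun, Wang, Yang, and Zeng~\cite{SWYZ} recently answered the compactness questions raised in~\cite{GHIM}. The remark above suggests a question of a more quantitative kind. It provides a $t$-chromatic $K_t$-abundant graph on at most $2^{t(t-1)}$ vertices, and we have made no attempt to optimise this bound.

\begin{question}
What is the least order of a $K_t$-abundant graph of chromatic number $t$? Is it bounded by a polynomial in $t$?
\end{question}

\end{document}
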